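\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\ip}[1]{\mathbf i_{#1}}
\newcommand{\MDVB}{\operatorname{MDVB}}
\newcommand{\Man}{\operatorname{[2]-Man}}

\begin{document}
\title[Metric double vector bundles and N-manifolds of degree 2]
{A direct proof of the equivalence of metric double vector bundles
with N-manifolds of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  This paper gives a short, self-contained proof of Jotz Lean's
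  theorem that the category of metric double vector bundles is
  equivalent to the category of N-manifolds of degree $2$.

  Every element of a metric double vector bundle is a value of an
  isotropic linear section, translated by an element of the core. Both
  vector bundle structures, the metric and all morphisms are read off
  from this expression. The proof needs no decomposition theorem for
  double vector bundles, no atlases or cocycles, no involutive double
  vector bundles and no parity reversion.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The functions on an N-manifold of degree $1$ are the sections of the
exterior algebra of a vector bundle. N-manifolds of degree $2$ became
important through the description of Courant algebroids by Roytenberg
\cite{Roytenberg02} and \v{S}evera \cite{Severa}, and Li-Bland related
them to double vector bundles in his work on VB-Courant algebroids
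\cite{LiBland12}. The main theorem of Jotz Lean's paper
\cite[\S3.3]{Jotz15} identifies their classical counterpart: they form
a category equivalent to that of double vector bundles with a linear
metric. We prove this theorem here directly from the definitions, for
arbitrary morphisms over arbitrary smooth maps, and with the same
functor as in \cite{Jotz15}.

\subsubsection*{The idea of the proof}
Let $\E$ be a metric double vector bundle with sides $Q$ and $B$ and
with core $Q^*$. The linear sections of $\E\to Q$ with isotropic image
are the sections of a vector bundle $K$, which is an extension of $B$
by $\wedge^2Q^*$. An inclusion $\wedge^2Q^*\subseteq K$ is exactly
what is needed to multiply two functions of degree $1$ into a function
of degree $2$, so $\E$ defines an N-manifold.

Nothing is lost in this passage, because every element of $\E$ can be
written
\[
[q,\chi,\tau]:=\chi(q)+\tau,\qquad q\in Q,\quad\chi\in K,\quad\tau\in Q^*,
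\]
and the only ambiguity is
$[q,\chi+\omega,\tau]=[q,\chi,\tau+\ip q\omega]$ for
$\omega\in\wedge^2Q^*$. A morphism of N-manifolds consists of a vector
bundle morphism $\phi$ and a pullback $\mu$ of functions of degree
$2$. It corresponds to the relation
\[
[\phi(p),\chi,\tau]\longmapsto[p,\mu\chi,\phi^*\tau].
\]
This relation is well defined precisely when $\mu$ respects products
of functions of degree $1$. Euler's lemma on homogeneous maps shows
that every morphism of metric double vector bundles has this form.

\subsubsection*{Earlier proofs}
The proof in \cite{Jotz15} quotes the existence of linear splittings
of double vector bundles, makes them Lagrangian, and builds an inverse
functor by gluing charts along cocycles. The later version
\cite{Jotz18} keeps the charts and adds a duality between metric and
\emph{involutive} double vector bundles. Del Carpio-Marek
\cite{delCarpio15} independently reached involutive double vector
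bundles by way of exact sequences related to those of Chen, Liu and
Sheng \cite{CLS14}. Bruce, Grabowski and Rotkiewicz
\cite[\S3.3]{BGR16} obtain these objects by linearisation and parity
reversion in local coordinates, and then appeal to the duality with
metric double vector bundles. Related equivalences in all degrees are
found in \cite{Vishnyakova,HeJo23,GGR25}.

The argument below has no intermediate category of double vector
bundles, and never uses a chart of $\E$. The existence of Lagrangian
splittings is a corollary rather than an input. From the theory of
double vector bundles we take only the definitions, including that of
the dual, which is needed to state the theorem.

\subsubsection*{Sources of the ingredients}
Several ingredients are known, and we prove them again where they are
needed. The use of isotropic linear sections as functions of degree
$2$, and their pullback under morphisms, are due to Jotz Lean
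\cite{Jotz15,Jotz18}. Lemma~\ref{lem:pairs} is due to Bursztyn,
Cattaneo, Mehta and Zambon \cite[Theorem 2.5]{BCMZ}; see also
\cite{GJR17}. Lemma~\ref{lem:extension} is an isotropic version of the
argument of Heuer and Jotz Lean in the introduction of \cite{HeJo20},
except that the surjectivity they need now comes from the metric. It
uses the correction of a splitting by half of its Gram form, as in
\cite{Jotz15} and in the theory of exact Courant algebroids
\cite{Severa}. Testing linearity on scalar multiplications alone is
the method of Grabowski and Rotkiewicz \cite{GrRo09}. Reconstructions
of general double vector bundles from bundles over the double base
appear in \cite{CLS14,MePi}. Our contribution is the route through
Propositions~\ref{prop:presentation} and~\ref{prop:morphisms}, which
replaces the charts, the gluing and the duality theorem.

\subsection*{Outline and main results}

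\paragraph{\textbf{Section \ref{sec:background}}}
We fix the notation for double vector bundles and their duals, and we
describe the duals of their morphisms.

\paragraph{\textbf{Section \ref{sec:main}}}
We define the two categories, present a metric double vector bundle by
its isotropic linear sections, and prove the equivalence
(Theorem~\ref{thm:main}). We end with the correspondence of
splittings.

\subsection*{Notation and conventions}
All manifolds and maps are smooth. For a vector bundle
$q_V\colon V\to M$, we write $\Gamma(V)$ for the sheaf of its
sections. Elements of $\wedge^2Q^*$ are skew-symmetric bilinear forms,
and $\ip q\omega=\omega(q,\cdot)$. A vector bundle morphism
$\phi\colon P\to Q$ over $\phi_0\colon N\to M$ pulls back covectors
and forms at $\phi_0(n)$ to $n$; we denote this by $\phi^*$. As in
\cite{Jotz15}, an N-manifold of degree $2$ is called a $[2]$-manifold.

\section{Background and definitions on double vector bundles}
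\label{sec:background}
This section contains two elementary facts on vector bundles, and the
definitions concerning double vector bundles that enter the theorem.
A reference for the latter is \cite[Chapter 9]{Mackenzie05}.

\subsection{Vector bundles and morphisms}\label{sub:vb}
Let $V\to M$ and $W\to N$ be vector bundles and let
$\phi_0\colon N\to M$ be a map. A morphism of sheaves of modules
$\Gamma(V)\to(\phi_0)_*\Gamma(W)$ over $\phi_0^*$ is the same as a
smooth family of linear maps $V_{\phi_0(n)}\to W_n$. Indeed, both are
locally given by an arbitrary choice of the images of a frame of $V$.
We use one symbol for both.

\begin{lemma}[Euler]\label{lem:euler}
  A smooth map $h\colon V\to W$ between vector bundles that satisfies
  $h(tv)=th(v)$ for all $t\neq0$ is a vector bundle morphism.
\end{lemma}
\begin{proof}
  By continuity the identity holds for $t=0$. Hence $h$ sends fibres
  to fibres and covers a smooth map of the zero sections. On each
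  fibre, $h(v)=\frac{d}{dt}\big|_{t=0}h(tv)$ is linear in $v$.
\end{proof}

\subsection{Double vector bundles}\label{sub:dvb}
A \textbf{double vector bundle} $(D;Q,B;M)$ is a manifold $D$ with
vector bundle structures $\pi_Q\colon D\to Q$ and $\pi_B\colon D\to B$
over two vector bundles $Q\to M$ and $B\to M$, such that the structure
maps of each are vector bundle morphisms for the other. We write $D_q$
and $D_b$ for the fibres, $0_q$ and $0_b$ for their zeros, and
$+_Q,\cdot_Q$ and $+_B,\cdot_B$ for the operations. In particular, the
interchange law
\[
(d_1+_Qd_2)+_B(d_3+_Qd_4)=(d_1+_Bd_3)+_Q(d_2+_Bd_4)
\]
holds whenever both sides are defined. A \textbf{morphism} of double
vector bundles is a map that is a vector bundle morphism for both
structures. Restricted to the zero sections, it gives vector bundle
morphisms of the sides.

The \textbf{core} $C\to M$ consists of the elements that project to
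zero on both sides. The two linear structures agree on it. For $d\in D$
over $(q,b)\in Q_m\times B_m$ and $c\in C_m$, set
\[
d+c:=d+_Q(0_q+_Bc)=d+_B(0_b+_Qc).
\]
The two expressions agree by the interchange law, applied after
writing $d=d+_B0_b$ in the first. The map $c\mapsto 0_q+c$ is a linear
isomorphism of $C_m$ onto the kernel of $\pi_B\colon D_q\to B_m$, with
inverse $d\mapsto d-_B0_q$, and the same holds with $Q$ and $B$
exchanged. So two elements of $D$ with the same two projections differ
by a unique core element, which depends smoothly on them, and
\begin{equation}\label{eq:translate}
  t\cdot_X(d+c)+_X(d'+c')=(t\cdot_Xd+_Xd')+(tc+c')
  \qquad\text{for } X=Q,B.
\end{equation}

A local section $\chi$ of $D\to Q$ is \textbf{linear} over
$b\in\Gamma(B)$ if it is a vector bundle morphism from $Q\to M$ to
$D\to B$ that covers $b$. By the compatibility of the two structures,
the linear sections form a sheaf of $C^\infty_M$-modules under $+_Q$
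and $\cdot_Q$, and $\chi\mapsto b$ is a morphism of modules.

\begin{example}\label{ex:decomposed}
  The \textbf{decomposed} double vector bundle
  $Q\times_MB\times_MC$ is $q_Q^*(B\oplus C)$ as a vector bundle over
  $Q$, and $q_B^*(Q\oplus C)$ as a vector bundle over $B$.
\end{example}

\subsection{Dualisation and morphisms}\label{sub:dual}
The dual $D^*_Q$ of $D\to Q$ is a double vector bundle with sides $Q$
and $C^*$. An element $\xi\in(D_q)^*$ projects to the covector
$c\mapsto\langle\xi,0_q+c\rangle$, and the operations over $C^*$ are
defined by
\begin{equation}\label{eq:dual}
  \langle\xi+\xi',d+_Bd'\rangle=\langle\xi,d\rangle+\langle\xi',d'\rangle,
  \qquad
  \langle t\cdot\xi,t\cdot_Bd\rangle=t\langle\xi,d\rangle.
\end{equation}
The dual $D^*_B$ is defined symmetrically.

Let $(\F;P,A;N)$ and $(\E;Q,B;M)$ be double vector bundles and let
$\phi\colon P\to Q$ be a vector bundle morphism. By transposition, a
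vector bundle morphism $\Psi\colon\F^*_P\to\E^*_Q$ over $\phi$ is the
same as a smooth family of linear maps
\[
\Omega_p\colon\E_{\phi(p)}\to\F_p,\qquad p\in P.
\]
The \textbf{dual} of $\Psi$ is the relation
$\Omega=\{(\Omega_pe,e)\mid p\in P,\ e\in\E_{\phi(p)}\}\subseteq\F\times\E$.
It determines $\phi$ and the maps $\Omega_p$.

\begin{lemma}\label{lem:dual}
  The map $\Psi$ is a morphism of double vector bundles if and only if
  \begin{equation}\label{eq:H}
    \Omega_{tp}(t\cdot_Be)=t\cdot_A\Omega_p(e)
    \qquad\text{for all } t\in\R,\ p\in P,\ e\in\E_{\phi(p)}.
  \end{equation}
\end{lemma}
\begin{proof}
  For $\xi\in(\F_p)^*$, the second formula in \eqref{eq:dual} gives
  \begin{align*}
    \langle\Psi(t\cdot\xi),t\cdot_Be\rangle
      &=\langle t\cdot\xi,\Omega_{tp}(t\cdot_Be)\rangle,\\
    \langle t\cdot\Psi(\xi),t\cdot_Be\rangle
      &=t\langle\xi,\Omega_pe\rangle
       =\langle t\cdot\xi,t\cdot_A\Omega_pe\rangle.
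  \end{align*}
  For $t\neq0$, the elements $t\cdot\xi$ and $t\cdot_Be$ run through
  the whole fibres over $tp$ and $\phi(tp)$. So \eqref{eq:H} holds for
  such a $t$ if and only if $\Psi$ commutes with $t\cdot{}$. The case
  $t=0$ of \eqref{eq:H} follows from the others by continuity, and
  Lemma~\ref{lem:euler} finishes the proof.
\end{proof}

\section{[2]-manifolds and metric double vector bundles}\label{sec:main}
We first reduce a $[2]$-manifold to its functions of degrees $1$ and
$2$. We then find the same data in a metric double vector bundle, and
compare the morphisms.

\subsection{N-manifolds}

\begin{definition}
  A \textbf{$[2]$-manifold} is a manifold $M$ with a sheaf $\mathcal A$
  of $\N$-graded, graded commutative algebras, such that
  $\mathcal A^0=C^\infty_M$ and $\mathcal A$ is locally freely
  generated over $C^\infty_M$ by finitely many elements of degrees $1$
  and $2$. A morphism $(N,\mathcal B)\to(M,\mathcal A)$ is a map
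  $\phi_0\colon N\to M$ with a morphism of sheaves of graded algebras
  $\mathcal A\to(\phi_0)_*\mathcal B$ that is $\phi_0^*$ in degree
  $0$. This defines the category $\Man$.
\end{definition}

By a \textbf{pair} $(Q,K)$ over $M$ we mean two vector bundles over
$M$ with an inclusion $\wedge^2Q^*\subseteq K$ as a subbundle. If
$(P,L)$ is a pair over $N$, a morphism
$(\phi,\mu)\colon(P,L)\to(Q,K)$ consists of a vector bundle morphism
$\phi\colon P\to Q$ over some $\phi_0\colon N\to M$ and a smooth family
of linear maps $\mu\colon K_{\phi_0(n)}\to L_n$, such that
\begin{equation}\label{eq:mult}
  \mu\omega=\phi^*\omega\qquad\text{for all }\omega\in\wedge^2Q^*_{\phi_0(n)}.
\end{equation}

\begin{lemma}[\cite{BCMZ}]\label{lem:pairs}
  The category of pairs is equivalent to $\Man$. The $[2]$-manifold of
  $(Q,K)$ has $\mathcal A^1=\Gamma(Q^*)$ and $\mathcal A^2=\Gamma(K)$,
  with product $\tau\tau'=\tau\wedge\tau'$.
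\end{lemma}
\begin{proof}
  Let $\mathcal A(Q,K)$ be the sheaf of graded commutative
  $C^\infty_M$-algebras generated by the module $\Gamma(Q^*)$ in
  degree $1$ and the module $\Gamma(K)$ in degree $2$, with the
  relations $\tau\tau'=\tau\wedge\tau'$. Locally
  $K=\wedge^2Q^*\oplus B$, and the relations just remove the first
  summand from the generators. Hence $\mathcal A(Q,K)$ is locally
  $\Gamma(\wedge^\bullet Q^*\otimes S^\bullet B)$. It is a
  $[2]$-manifold whose parts of degrees $1$ and $2$ are as stated.

  A morphism $\mathcal A(Q,K)\to(\phi_0)_*\mathcal A(P,L)$ over
  $\phi_0^*$ amounts to morphisms of modules in degrees $1$ and $2$
  that respect the relations. By \S\ref{sub:vb}, this is a morphism of
  pairs. So we have a fully faithful functor.

  Let $\mathcal A$ be any $[2]$-manifold, with local free generators
  $\tau_i$ of degree $1$ and $\chi_j$ of degree $2$. The $\tau_i$ are a
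  basis of $\mathcal A^1$, and the $\tau_i\tau_k$ with $i<k$, together
  with the $\chi_j$, are a basis of $\mathcal A^2$. Thus
  $\mathcal A^1=\Gamma(Q^*)$ and $\mathcal A^2=\Gamma(K)$ for a pair
  $(Q,K)$. The tautological map $\mathcal A(Q,K)\to\mathcal A$ sends
  free generators to free generators, so it is an isomorphism.
\end{proof}

\subsection{Metric double vector bundles}
The two definitions in this subsection are those of
\cite[\S3.2]{Jotz15}.

\begin{definition}
  A \textbf{metric double vector bundle} is a double vector bundle
  $(\E;Q,B;M)$ with a nondegenerate symmetric pairing
  $\langle\cdot\,,\cdot\rangle$ on the fibres of $\E\to B$, such that
  the induced map $\E\to\E^*_B$ is an isomorphism of double vector
  bundles.
\end{definition}

We use the side map $Q\to C^*$ of this isomorphism to identify the
core with $Q^*$. By \S\ref{sub:dual}, the condition then says that the
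pairing satisfies
\begin{enumerate}
\item[(M1)] $\langle0_b+\tau,e\rangle=\tau(\pi_Qe)$ for $b\in B_m$,
  $e\in\E_b$ and $\tau\in Q^*_m$,
\item[(M2)] $\langle t\cdot_Qe_1+_Qe_2,\,t\cdot_Qe_1'+_Qe_2'\rangle
  =t\langle e_1,e_1'\rangle+\langle e_2,e_2'\rangle$ whenever both
  sides are defined.
\end{enumerate}
From (M1) we get, for $e,e'\in\E_b$,
\begin{equation}\label{eq:pairing}
  \langle e+\tau,e'+\tau'\rangle
  =\langle e,e'\rangle+\tau(\pi_Qe')+\tau'(\pi_Qe).
\end{equation}

\begin{example}\label{ex:standard}
  The decomposed double vector bundle $Q\times_MB\times_MQ^*$ is metric
  for the pairing
  $\langle(q,b,\tau),(q',b,\tau')\rangle=\tau(q')+\tau'(q)$.
\end{example}

\begin{definition}
  Let $(\F;P,A;N)$ and $(\E;Q,B;M)$ be metric double vector bundles. A
  \textbf{morphism} $\Omega\colon\F\dashrightarrow\E$ is a relation
  that is dual to a morphism of double vector bundles
  $\F^*_P\to\E^*_Q$ and is isotropic in $\overline\F\times\E$. Here
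  $\overline\F$ is $\F$ with the opposite pairing, so isotropy means
  that
  \begin{equation}\label{eq:I}
    \langle f,f'\rangle=\langle e,e'\rangle
    \quad\text{for }(f,e),(f',e')\in\Omega
    \text{ over the same point of }A\times B.
  \end{equation}
  With composition of relations, this defines the category $\MDVB$.
\end{definition}

By Lemma~\ref{lem:dual}, a morphism is a vector bundle morphism
$\phi\colon P\to Q$ together with a smooth family of linear maps
$\Omega_p\colon\E_{\phi(p)}\to\F_p$ that satisfies \eqref{eq:H} and
\eqref{eq:I}.

\subsubsection{Isotropic linear sections}
A linear section $\chi$ of $\E\to Q$ is \textbf{isotropic} if
$\langle\chi(q),\chi(q')\rangle=0$ for all $q,q'$ in a common fibre.
By (M2), these sections form a submodule $\mathcal K$ of the sheaf of
linear sections.

\begin{lemma}\label{lem:extension}
  Let $\omega\in\Gamma(\wedge^2Q^*)$ stand for the section
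  $q\mapsto0_q+\ip q\omega$. Then
  \[
  0\longrightarrow\Gamma(\wedge^2Q^*)\longrightarrow\mathcal K
  \longrightarrow\Gamma(B)\longrightarrow0
  \]
  is an exact sequence of $C^\infty_M$-modules.
\end{lemma}
\begin{proof}
  The linear sections over the zero section of $B$ are the maps
  $q\mapsto0_q+\lambda(q,\cdot)$, where $\lambda$ is a bilinear form on
  $Q$. We have $\langle0_q,0_{q'}\rangle=0$ by (M2). So by
  \eqref{eq:pairing}, such a section is isotropic if and only if
  $\lambda$ is skew-symmetric.

  It remains to lift a local section $b$ of $B$. The linear map
  $\pi_Q\colon\E_{b(m)}\to Q_m$ is onto: if $\tau$ annihilates its
  image, then $0_{b(m)}+\tau$ is orthogonal to $\E_{b(m)}$ by (M1), so
  $\tau=0$. Hence the morphism of ordinary vector bundles
  $\pi_Q\colon b^*\E\to Q$ has a right inverse $\sigma$, which is a
  linear section over $b$. Put
  $g(q,q')=\langle\sigma(q),\sigma(q')\rangle$. The linear section
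  $q\mapsto\sigma(q)-\frac12g(q,\cdot)$ lies over $b$, and it is
  isotropic by \eqref{eq:pairing}.
\end{proof}

A local frame of $\wedge^2Q^*$ and lifts of a local frame of $B$ thus
form a local basis of $\mathcal K$. So $\mathcal K=\Gamma(K)$ for a
vector bundle $K=K(\E)$, and $(Q,K)$ is a pair with
$K/\wedge^2Q^*=B$. Evaluation at $q\in Q_m$ is $C^\infty_M$-linear, so
$\chi(q)\in\E_q$ is defined for $\chi\in K_m$, and it is smooth in
$(q,\chi)$. For $q\in Q_m$, $\chi\in K_m$ and $\tau\in Q^*_m$ we write
\[
[q,\chi,\tau]:=\chi(q)+\tau\in\E_q.
\]

\begin{proposition}\label{prop:presentation}
  The sequence of vector bundles over $Q$
  \begin{equation}\label{eq:sequence}
    0\longrightarrow q_Q^*{\wedge^2}Q^*
    \xrightarrow{\ \omega\mapsto(\omega,-\ip q\omega)\ }
    q_Q^*(K\oplus Q^*)
    \xrightarrow{\ [q,\cdot\,,\cdot]\ }\E\longrightarrow0
  \end{equation}
  is exact. Two elements of the same fibre of $\E\to B$ can be written
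  with the same $\chi$, and
  \begin{align}
    t\cdot_B[q,\chi,\tau]+_B[q',\chi,\tau']
      &=[tq+q',\chi,t\tau+\tau'],\label{eq:add}\\
    \bigl\langle[q,\chi,\tau],[q',\chi,\tau']\bigr\rangle
      &=\tau(q')+\tau'(q).\label{eq:metric}
  \end{align}
\end{proposition}
\begin{proof}
  The map $[q,\cdot\,,\cdot]$ is linear by \eqref{eq:translate}. Let
  $e\in\E$ lie over $(q,b)$ and let $\chi\in K$ be any lift of $b$.
  Then $e$ and $\chi(q)$ have the same projections, so
  $e=[q,\chi,\tau]$ for a unique $\tau$. This gives the surjectivity
  and the statement on a common $\chi$. If $[q,\chi,\tau]=0_q$, then
  $\chi$ lies over $0\in B$, so it is some $\omega\in\wedge^2Q^*$. Since
  $[q,\omega,\tau]=0_q+(\ip q\omega+\tau)$, the kernel is as claimed.
  Finally, \eqref{eq:add} follows from \eqref{eq:translate} because
  $\chi$ is linear, and \eqref{eq:metric} follows from
  \eqref{eq:pairing} because $\chi$ is isotropic.
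\end{proof}

\subsubsection{Morphisms of metric double vector bundles}
Let $(\F;P,A;N)$ be a second metric double vector bundle and put
$L=K(\F)$.

\begin{proposition}\label{prop:morphisms}
  The formula
  \begin{equation}\label{eq:morphism}
    \Omega_p[\phi(p),\chi,\tau]=[p,\mu\chi,\phi^*\tau]
  \end{equation}
  defines a bijection from the morphisms of pairs
  $(\phi,\mu)\colon(P,L)\to(Q,K)$ to the morphisms
  $\Omega\colon\F\dashrightarrow\E$. It preserves identities and
  composition.
\end{proposition}
\begin{proof}
  Let $(\phi,\mu)$ be a morphism of pairs. The right-hand side of
  \eqref{eq:morphism} is smooth, and linear in $(\chi,\tau)$. On the
  kernel in \eqref{eq:sequence} it takes the values
  \[
  [p,\mu\omega,-\phi^*\ip{\phi(p)}\omega]
  =[p,\phi^*\omega,-\ip p\phi^*\omega]=0_p,
  \]
  by \eqref{eq:mult}. So it defines a smooth family of linear maps
  $\Omega_p$. Condition \eqref{eq:H} follows from \eqref{eq:add}. To
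  check \eqref{eq:I}, write $e$ and $e'$ with the same $\chi$. By
  \eqref{eq:metric}, both sides equal
  $\tau(\phi(p'))+\tau'(\phi(p))$. Thus $\Omega$ is a morphism.

  Taking $\tau=0$ in \eqref{eq:morphism} gives, for
  $\chi\in\Gamma(K)$,
  \begin{equation}\label{eq:pullback}
    (\mu\chi)(p)=\Omega_p\bigl(\chi(\phi(p))\bigr).
  \end{equation}
  Hence $\Omega$ determines $(\phi,\mu)$. Compatibility with identities
  and composition is visible in \eqref{eq:morphism}.

  Now let $\Omega$ be any morphism, over $\phi\colon P\to Q$, and
  \emph{define} the section $\mu\chi$ of $\F\to P$ by
  \eqref{eq:pullback}. By \eqref{eq:H} we have
  $(\mu\chi)(tp)=t\cdot_A(\mu\chi)(p)$, so $\mu\chi$ is a linear
  section by Lemma~\ref{lem:euler}. For $p$ in a fixed fibre $P_n$, the
  elements $((\mu\chi)(p),\chi(\phi(p)))$ of $\Omega$ therefore lie
  over one point of $A\times B$, and \eqref{eq:I} shows that $\mu\chi$
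  is isotropic. As each $\Omega_p$ is linear, $\mu$ is a morphism of
  modules over $\phi_0^*$, that is, a smooth family of linear maps
  $K_{\phi_0(n)}\to L_n$.

  Next take $p\in P_n$ and $\tau\in Q^*_{\phi_0(n)}$, and consider
  $e=[\phi(p),0,\tau]$. Since $\pi_B(e)=0$, the element $0\cdot_Be$ is
  the zero of the fibre of $\E$ over $0\in Q$. Then \eqref{eq:H} with
  $t=0$ shows that $\Omega_pe$ lies over $0\in A$. So
  $\Omega_pe=[p,0,\nu]$ for some $\nu\in P^*_n$. For each $p'\in P_n$,
  apply \eqref{eq:I} to $(\Omega_pe,e)$ and $(0_{p'},0_{\phi(p')})$. By
  \eqref{eq:metric}, this gives $\nu(p')=\tau(\phi(p'))$. Hence
  \[
  \Omega_p[\phi(p),0,\tau]=[p,0,\phi^*\tau].
  \]
  Adding this to \eqref{eq:pullback} yields \eqref{eq:morphism}. Taking
  $\tau=\ip{\phi(p)}\omega$ yields
  $(\mu\omega)(p)=[p,0,\ip p\phi^*\omega]=(\phi^*\omega)(p)$, which is
  \eqref{eq:mult}.
\end{proof}

\subsection{Equivalence of [2]-manifolds and metric double vector bundles}
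Let $\mathcal M(\E)$ be the $[2]$-manifold of the pair $(Q,K(\E))$.
Its functions of degree $1$ are the sections of the core, and its
functions of degree $2$ are the isotropic linear sections.
Proposition~\ref{prop:morphisms} and Lemma~\ref{lem:pairs} make
$\mathcal M$ a functor.

\begin{theorem}[Jotz Lean]\label{thm:main}
  The functor $\mathcal M\colon\MDVB\to\Man$ is an equivalence of
  categories. A quasi-inverse $\mathcal G$ sends the $[2]$-manifold
  with pair $(Q,K)$ to
  \[
  \mathcal G(Q,K)=q_Q^*(K\oplus Q^*)\big/
  \{(q,\omega,-\ip q\omega)\mid q\in Q,\ \omega\in\wedge^2Q^*\},
  \]
  with the structure given by \eqref{eq:add} and \eqref{eq:metric}, and
  it acts on morphisms by \eqref{eq:morphism}.
\end{theorem}
\begin{proof}
  The functor $\mathcal M$ is fully faithful by
  Proposition~\ref{prop:morphisms} and Lemma~\ref{lem:pairs}. It
  remains to show that every pair $(Q,K)$ is isomorphic to the pair of
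  $\E:=\mathcal G(Q,K)$.

  By construction $\E$ is a vector bundle over $Q$. Write
  $[q,\chi,\tau]$ for its elements, and project such an element to the
  class of $\chi$ in $B:=K/\wedge^2Q^*$. On the fibres of this
  projection, use \eqref{eq:add} and \eqref{eq:metric} as definitions.
  Replacing $\chi$ by $\chi+\omega$ replaces $\tau$ and $\tau'$ by
  $\tau-\ip q\omega$ and $\tau'-\ip{q'}\omega$. The right-hand side of
  \eqref{eq:add} is unchanged because $\omega$ is bilinear, and that of
  \eqref{eq:metric} because $\omega$ is skew-symmetric. For any
  splitting $s\colon B\to K$ of the quotient map, the diffeomorphism
  $(q,b,\tau)\mapsto[q,s(b),\tau]$ carries the structure of
  Example~\ref{ex:standard} to the one just defined. So $\E$ is a
  metric double vector bundle.

  Each $\chi\in\Gamma(K)$ gives the isotropic linear section
  $q\mapsto[q,\chi,0]$ over the class of $\chi$. The resulting bundle
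  map $K\to K(\E)$ is the identity on $\wedge^2Q^*$, since
  $[q,\omega,0]=[q,0,\ip q\omega]$, and it induces the identity on the
  quotient $B$. So it is an isomorphism of pairs. Under it the two
  meanings of $[q,\chi,\tau]$ agree. Hence $\mathcal M$ is an
  equivalence, and these isomorphisms make $\mathcal G$, acting on
  morphisms by \eqref{eq:morphism}, a quasi-inverse.
\end{proof}

The splitting $s$ served only to verify the axioms. Neither functor
depends on a choice.

\subsubsection{Correspondence of splittings}
A \textbf{Lagrangian splitting} of $\E$ is a morphism of double vector
bundles $\Sigma\colon Q\times_MB\to\E$ that is the identity on the
sides and has isotropic image. A splitting of $\mathcal M(\E)$ is a
splitting $s\colon B\to K$ of the quotient map $K\to B$; it identifies
the sheaf of functions with
$\Gamma(\wedge^\bullet Q^*\otimes S^\bullet B)$. We recover the
following result of \cite{Jotz15}.

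\begin{corollary}
  The formula $\Sigma(q,b)=s(b)(q)$ is a bijection between the
  Lagrangian splittings of $\E$ and the splittings of $\mathcal M(\E)$.
  In particular, Lagrangian splittings exist, and they form an affine
  space over the sections of $B^*\otimes\wedge^2Q^*$.
\end{corollary}
\begin{proof}
  Given $s$, the map $\Sigma(q,b)=[q,s(b),0]$ is a Lagrangian splitting
  by Proposition~\ref{prop:presentation}. Given $\Sigma$, the map
  $b\mapsto\Sigma(\cdot\,,b)$ is a morphism of modules
  $\Gamma(B)\to\mathcal K$ that splits the sequence of
  Lemma~\ref{lem:extension}. The two constructions are mutually
  inverse, and the last claim holds for the splittings of any short
  exact sequence of vector bundles.
\end{proof}

In \cite{Jotz15} the functions of degree $2$ are defined as the sums
$\Sigma(\cdot\,,b)+\omega$ for a Lagrangian splitting $\Sigma$. By the
corollary, these sums are exactly the sections of
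$K=s(B)\oplus\wedge^2Q^*$. Morphisms act on them by the pullback
\eqref{eq:pullback} in both papers, so $\mathcal M$ is the functor
constructed there.

\end{document}
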